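# Bracelets and bands of SL₃ tensor diagrams as traces of a singular matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamberti proved that the bracelet and band operations on an SL₃ tensor diagram with one internal cycle are computed by Chebyshev polynomials of the first and second kind. We prove both theorems at once by linear algebra. Cutting the cycle open gives a product of skew-symmetric 3×3 matrices, which has eigenvalues λ, μ, 0. Bracelets are the power sums of these eigenvalues, and bands are their complete symmetric polynomials. The coefficient in the recursion is λμ. We compute it as an explicit product and identify it with Lamberti's coefficient web.

## 1. Statement and earlier work

### Definitions

Identify $V=\mathbb C^3$ and $V^*$ with $\mathbb C^3$ using dual bases of volume 1. Write $a\cdot b$ for the bilinear pairing and $a\times b$ for the cross product.

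A *tensor diagram* $G$ is a bipartite graph drawn in a disc, possibly with crossings [FP1]. Each boundary vertex carries a vector or covector variable, according to its colour. Each internal vertex is trivalent, with its edges ordered clockwise.

The invariant $[G]$ is a tensor contraction. Put an index in $\{1,2,3\}$ on each edge. Put the Levi-Civita symbol $\varepsilon_{ijl}$ at each internal vertex, and the corresponding coordinate of the boundary variable at each boundary end of an edge. Multiply, and sum over all indices. Crossings contribute nothing. All identities below are polynomial, so we fix arbitrary complex values of the boundary variables.

A *pendant tree* is a binary tree hanging from one root edge, with its leaves on the boundary. It may be a single edge ending at a boundary vertex. Trees may cross, and leaves may share boundary vertices. Contracting a pendant tree *delivers* an element of $\mathbb C^3$ to its root edge, namely an iterated cross product of its leaves.

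A *single-face diagram* $D$ is a cycle of $n$ internal vertices with a pendant tree attached to each. Lamberti assumes $n\ge6$, which we do not need.

Superimpose $k\geq1$ copies of $D$, sharing only the boundary vertices, and cut the same cycle edge in every copy. For $\pi\in S_k$, let $D_\pi$ be the diagram obtained by joining the second loose end of copy $j$ to the first loose end of copy $\pi(j)$. The *bracelet* and the *band* are

$$
\operatorname{brac}_k(D)=D_{(1\,2\,\cdots\,k)},\qquad
\operatorname{band}_k(D)=\frac1{k!}\sum_{\pi\in S_k}D_\pi .
$$

By convention, $\operatorname{brac}_0=2$ and $\operatorname{band}_0=1$.

Suppose that a web $W$, that is, a diagram without crossings, is transformed into $D$ by the *arborization steps* of [FP1]. Lamberti defines the bracelets and bands of $W$ to be those of $D$. She also defines a *coefficient web* $b(W)$. Arborization steps and $b(W)$ are recalled in Section 3, the only place where they are needed.

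The Chebyshev polynomials $T_k(x,y)$ and $U_k(x,y)$ are the solutions of

$$
f_k=xf_{k-1}-yf_{k-2}\tag{1}
$$

with $(T_0,T_1)=(2,x)$ and $(U_0,U_1)=(1,x)$.

### The theorem

**Theorem.** *Let $D$ be a single-face diagram whose trees deliver $a_1,\dots,a_n$, in cyclic order. Put*

$$
x=[D],\qquad y=(a_1\cdot a_2)(a_2\cdot a_3)\cdots(a_n\cdot a_1).
$$

**(A)** *For all $k\ge0$,*

$$
[\operatorname{brac}_k(D)]=T_k(x,y),\qquad [\operatorname{band}_k(D)]=U_k(x,y).
$$

**(B)** *If $W$ is transformed into $D$ by zero or more arborization steps, then $x=[W]$ and $y=[b(W)]$.*

*In particular, for every non-elliptic web $W$ that arborizes to a single-face diagram,*

$$
[\operatorname{brac}_k(W)]=T_k([W],[b(W)]),\qquad
[\operatorname{band}_k(W)]=U_k([W],[b(W)]).
$$

The last display is the main result of [L], in the general form given there in §§3.5–3.6. The introduction of [L] states it as Theorems 3.19 and 3.28, for webs with one internal face and with the coefficient defined as $\frac12([W]^2-[\operatorname{brac}_2(W)])$. That version needs only (A), since $T_2=x^2-2y$. Part (B) matches the pictorial definition of the coefficient used in the body of [L].

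### Earlier proofs

Lamberti [L] proves the two formulas by separate inductions on $k$. These rest on five lemmas of diagrammatic identities, in which crossings are resolved and square faces are moved around a thickened cycle. The argument also uses the planarization of superimposed copies of $D$, and appeals to Kuperberg's web basis theorem [K].

Ren, Spradlin and Volovich [RSV, §5.3] independently obtained the bracelet formula, as the generating series $(1-yt^2)/(1-xt+yt^2)$. Their proof is a graphical recursion. They also treat $\mathfrak{sl}_4$ diagrams, which we do not. These are the only earlier proofs I know.

### What is new

The Chebyshev formulas are Lamberti's, and the contribution here is the proof. One matrix gives both formulas for all $k$, with no diagrammatic recursion on $k$, no planarization and no web basis. No result about webs is assumed.

Reading a loop as a trace, a bracelet as the trace of a power, and a band as the trace on a symmetric power is standard for curves on surfaces. See [MSW, T] for bracelets and bands in that setting, and [FP2] for SL₃ loops as traces. Evaluating trees by cross products is also standard [FP1, RSV]. The observation used here is that, in a disc, the trees along the cycle supply a holonomy matrix, and that this matrix is *singular*. This explains why a recursion of order two appears in a three-dimensional problem.

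The second part of [L], which compares these invariants with the quantum dual canonical basis, is a separate matter and is not treated here.

## 2. Proof of (A)

For $a=(a^1,a^2,a^3)$, let

$$
X(a)=\begin{pmatrix}0&-a^3&a^2\\ a^3&0&-a^1\\ -a^2&a^1&0\end{pmatrix}
$$

be the matrix of $z\mapsto a\times z$, where superscripts denote coordinates. Its determinant and adjugate are

$$
\det X(a)=0,\qquad \operatorname{adj}X(a)=aa^{\mathsf T}.\tag{2}
$$

**The matrix.** Contracting the symbol $\varepsilon$ at the $i$-th cycle vertex with $a_i$ gives the matrix $\pm X(a_i)$, indexed by the two cycle edges at that vertex. Number the vertices starting from the cut edge. Then $D$, cut open, is the matrix

$$
M=\pm X(a_1)X(a_2)\cdots X(a_n),
$$

with a sign fixed by the cyclic orders. Closing the cut gives $\operatorname{tr}M=[D]=x$.

**Its eigenvalues.** By (2), $\det M=0$. Write the eigenvalues of $M$, with multiplicity, as $\lambda,\mu,0$. Then $\lambda+\mu=x$.

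For a $3\times3$ matrix, the second elementary symmetric function of the eigenvalues is the trace of the adjugate. The adjugate reverses products, and $\operatorname{adj}(-M)=\operatorname{adj}M$. So (2) gives

$$
\lambda\mu=\operatorname{tr}\operatorname{adj}M
=\operatorname{tr}\bigl(a_na_n^{\mathsf T}\cdots a_2a_2^{\mathsf T}\,a_1a_1^{\mathsf T}\bigr)=y .
$$

**Bracelets.** Let $k\ge1$. The bracelet consists of $k$ cut copies of $D$ joined end to end in a single cycle. Hence

$$
[\operatorname{brac}_k(D)]=\operatorname{tr}M^k=\lambda^k+\mu^k.\tag{3}
$$

**Bands.** The $k$ cut copies together form the operator $M^{\otimes k}$. Rejoining them by a permutation gives the trace of $M^{\otimes k}$ composed with the corresponding permutation of tensor factors. The average of all these permutations is the projection onto $\operatorname{Sym}^k\mathbb C^3$. Hence

$$
[\operatorname{band}_k(D)]=\operatorname{tr}\operatorname{Sym}^kM=\sum_{i=0}^k\lambda^i\mu^{k-i}.\tag{4}
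$$

For the last equality, put $M$ in triangular form. The diagonal entries of $\operatorname{Sym}^kM$ in the monomial basis are then the monomials of degree $k$ in $\lambda,\mu,0$.

The right sides of (3) and (4) both satisfy $f_k=(\lambda+\mu)f_{k-1}-\lambda\mu f_{k-2}$, which is (1). At $k=0,1$ they take the values $2,x$ and $1,x$ respectively, in agreement with the conventions for $k=0$. They are therefore $T_k(x,y)$ and $U_k(x,y)$. ∎

## 3. Proof of (B)

We follow the coefficient through the arborization steps one at a time, as Fomin and Pylyavskyy do for thickenings in [FP1]. The only identity needed is

$$
u\times(v\times w)=(u\cdot w)\,v-(u\cdot v)\,w.\tag{5}
$$

### Arborization steps

An arborization step ([FP1, Definition 10.3], [L, §3.1]) replaces a fragment $F$ by a fragment $F'$:

```
    α     γ     β              α   β     γ
    |     |     |               \ /      |
    p --- r --- q      -->       t       |
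    |           |                |       |
    s           s                s       s

          F                          F'
```

Here $p,q,r,t$ are internal vertices, and the edges $\alpha,\beta,\gamma$ keep their attachments to the rest of the diagram. The two letters $s$ stand for two copies of a pendant tree delivering $s$. These are either two edges to the same boundary vertex (the "quadrilateral" step) or two larger trees (the "siblings" step). If their cyclic orders differ, one tree may deliver $-s$. Such a sign is common to $F$ and $F'$, and is squared in the doubled diagrams below, so we ignore it.

Feed arbitrary vectors $\alpha,\beta,\gamma$ into the three loose edges. By (5),

$$
[F]=\det(\gamma,\ \beta\times s,\ s\times\alpha)=(\gamma\cdot s)\det(\alpha,\beta,s)=[F'].\tag{6}
$$

Thus $[W]=[D]=x$.

### The coefficient web

The *double*, or 2-thickening, of a diagram replaces each edge by two parallel strands and each internal vertex by a *honeycomb*. Boundary vertices stay fixed. If the six strands at a vertex are $u,u';\,v,v';\,w,w'$ in clockwise order, the honeycomb joins each of the pairs $(w',u)$, $(u',v)$, $(v',w)$ at a new vertex. It then joins these three vertices to a central one.

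Let $C$ be a cycle of internal vertices in a diagram $G$. In the double of $G$, erase the honeycombs and doubled edges belonging to $C$. The third edge at each vertex of $C$ leaves two loose strands, one next to each of the two cycle edges at that vertex. For every edge of $C$, join the two loose strands next to it. Call the result $b(G,C)$.

Now consider an arborization step $G\to G'$ and a cycle $C'$ of internal vertices in $G'$. Since $C'$ cannot enter a pendant tree, it either avoids $F'$ or runs through $\alpha,t,\beta$. It therefore lifts to a cycle $C$ in $G$, which is either unchanged or runs through $\alpha,p,r,q,\beta$.

In this way the cycle of $D$ lifts to a cycle $C$ of $W$, and we put $b(W)=b(W,C)$. Lamberti's definition [L, §3.3] is this construction, phrased for the case where the cycle of $D$ is a face of $W$.

### Evaluating a honeycomb

By (5), a honeycomb has the value

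$$
\det(w'\times u,\ u'\times v,\ v'\times w)
=\det(u,v,w')\det(u',v',w)-\det(u,u',w')\det(v,v',w).
$$

The first term on the right represents two copies of the original vertex, with the strands from the $v$-side to the $w$-side running parallel. Say that the honeycomb *splits* if the second term vanishes. Thus:

> $(*)$ A honeycomb splits if $u=u'$, or if $v,v',w$ are linearly dependent.

This has two consequences.

**(i)** *If a pendant tree delivers $a$, then its double delivers $a\otimes a$.*

This is clear for a single edge. For a larger tree, the honeycomb at the root receives $u,u$ and $v,v$ from the two subtrees, by induction. It splits by $(*)$, and so delivers $(u\times v)\otimes(u\times v)$.

**(ii)** *The doubles of $F$ and $F'$ are the same tensor.*

Feed arbitrary vectors $\alpha,\alpha'$, $\beta,\beta'$, $\gamma,\gamma'$ into the loose strands, listing each pair from left to right. By (i), the honeycombs at $p$, $q$ and $t$ each receive $s,s$ on one side, so they split. The honeycomb at $r$ then receives from $p$ and $q$ four cross products with $s$. Any three of these are linearly dependent, so it splits too. By (6), both doubles have the value

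$$
(\gamma\cdot s)(\gamma'\cdot s)\det(\alpha,\beta',s)\det(\alpha',\beta,s).
$$

### Conclusion

For each arborization step we have $[b(G,C)]=[b(G',C')]$, as follows.

- If $C'$ avoids $F'$, the two diagrams differ only by replacing the double of $F$ with the double of $F'$. Apply (ii).
- If $C'$ passes through $t$, the honeycombs at $p,q,r$ and at $t$ are erased. By (i), in both diagrams the two doubled trees feed one copy of $s$ into each of the same four strands. These are the two strands of $\gamma$, and the loose strands next to the far ends of the cycle edges $\alpha$ and $\beta$. The diagrams agree elsewhere.

Hence $[b(W)]=[b(D)]$. In $b(D)$, the $i$-th doubled tree delivers $a_i\otimes a_i$ by (i). One copy of $a_i$ is paired with $a_{i-1}$ and the other with $a_{i+1}$. Therefore

$$
[b(W)]=(a_1\cdot a_2)(a_2\cdot a_3)\cdots(a_n\cdot a_1)=y.\qquad∎
$$

## 4. Two remarks

**Extra components.** A web with exactly one internal face may also have tree components that meet the rest only at boundary vertices, or not at all. Let $c$ be the product of their values. Section 2 applies with $M$ replaced by $cM$ and $y$ by $c^2y$. By (i), the doubles of these components contribute exactly $c^2$ to $[b(W)]$. So Lamberti's formulas hold for these webs as well.

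**Other symmetrizers.** Replace the average over $S_k$ in the band by a Young idempotent of shape $\nu$. By Schur–Weyl duality, the argument for (4) gives the Schur polynomial $s_\nu(\lambda,\mu,0)$. The resulting invariant is $y^{\nu_2}\,U_{\nu_1-\nu_2}(x,y)$ if $\nu$ has at most two rows, and $0$ otherwise.

## References

[FP1] S. Fomin and P. Pylyavskyy, *Tensor diagrams and cluster algebras*, Adv. Math. 300 (2016), 717–787. arXiv:1210.1888.

[FP2] S. Fomin and P. Pylyavskyy, *Webs on surfaces, rings of invariants, and clusters*, Proc. Natl. Acad. Sci. USA 111 (2014), 9680–9687. arXiv:1308.1718.

[K] G. Kuperberg, *Spiders for rank 2 Lie algebras*, Comm. Math. Phys. 180 (1996), 109–151.

[L] L. Lamberti, *Tensor diagrams and Chebyshev polynomials*, arXiv:1609.03501.

[MSW] G. Musiker, R. Schiffler and L. Williams, *Bases for cluster algebras from surfaces*, Compos. Math. 149 (2013), 217–263.

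[RSV] L. Ren, M. Spradlin and A. Volovich, *Symbol alphabets from tensor diagrams*, JHEP 12 (2021), 079. arXiv:2106.01405.

[T] D. P. Thurston, *Positive basis for surface skein algebras*, Proc. Natl. Acad. Sci. USA 111 (2014), 9725–9732.
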